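\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\card}[1]{\lvert #1\rvert}

\title{Reducing Vertex Cover to Morse Matchings in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Joswig and Pfetsch proved that finding an optimal Morse matching is
  \NP-hard, even for connected pure $2$-complexes in~$\R^3$. We give a short
  proof by a direct reduction from vertex cover. It uses one triangle and
  three cones for each node of the graph, and all of them lie in one
  triangulated pyramid.
\end{abstract}

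\maketitle

\section{Introduction}

Forman's discrete Morse theory~\cite{For98} replaces a simplicial complex by a
homotopy equivalent CW-complex, whose cells are the critical faces of a
discrete Morse function. These faces depend only on an acyclic matching in the
Hasse diagram, called a \emph{Morse matching}; see Chari~\cite{Cha00}. Joswig
and Pfetsch~\cite[Theorem~4.4]{JosP06} showed that minimizing their number is
strongly \NP-hard, even for connected pure $2$-complexes which embed in~$\R^3$.
The aim of this paper is a simpler proof of their theorem.

The original proof follows a connection observed by Lewiner, Lopes, and
Tavares~\cite{LewLT03}. It takes both the hardness and the embedding from
E\u{g}ecio\u{g}lu and Gonzalez~\cite{EgeG96}, who related covering problems to
\emph{erasability}: how many triangles must be removed from a $2$-complex
before it collapses to a graph? Several other reductions have been found
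since. Burton, Lewiner, Paix\~ao, and Spreer~\cite{BurLPS16} encode the minimum
axiom set problem in~$\R^3$ by punctured spheres and nested tubes. Bauer and
Rathod~\cite{BauR19} encode the maximum acyclic subgraph problem by copies of a
modified dunce hat, a complex with a single free edge due to
Hachimori~\cite{Hac00}. Philip and V\aa gset~\cite{PhiV26} encode the directed
feedback vertex set problem by a cylinder and a bordered surface for each node.
The last two papers address approximation and treewidth, respectively, and
their hardness statements do not include embeddability. For the related
problem of shellability, see Santamar\'ia-Galvis and Woodroofe~\cite{SanW21},
who also build on Hachimori's complex, and Pat\'ak and Tancer~\cite{PatT22},
who obtain hardness in~$\R^3$.

We borrow two things from this line of work. One is Hachimori's complex. The
other is the idea of letting gadgets block each other's free edges, which we
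use much as in~\cite{BauR19} and~\cite{PhiV26}. What we add is an arrangement
of the gadgets in which the embedding is immediate. Hachimori's complex
consists of one triangle and three cones, and the cones share a path. We run
this path, for all gadgets at once, along a single polygon, and we stack the
gadgets above the polygon like nested tents. Thus there are no tubes to route
and no surfaces to triangulate. The only result we use without proof is the
\NP-completeness of vertex cover.

Section~\ref{sec:Morse} fixes the notation and proves two standard facts. In
Section~\ref{sec:Complex} we construct a complex from a graph and embed it.
In Section~\ref{sec:Hardness} we determine its optimal number of critical
faces, which gives the theorem.

\section{Basic Facts on Morse Matchings}
\label{sec:Morse}

Let $\Delta$ be a finite simplicial complex, given by the list of its nonempty
faces. Faces of dimension $0$, $1$, and $2$ are called vertices, edges, and
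triangles, and we write $pq$ for $\{p,q\}$ and $pqx$ for $\{p,q,x\}$. The
complex is \emph{pure} if all its maximal faces have the same dimension. The
cone with apex~$a$ over a complex~$\Gamma$ is denoted by $a * \Gamma$.

The \emph{Hasse diagram}~$H$ has the faces as its nodes, and an arc from $F'$
to~$F$ whenever $F \subset F'$ and $\dim F = \dim F' - 1$. For a matching~$M$
in~$H$, let $H(M)$ arise from~$H$ by reversing the arcs of~$M$. If $H(M)$ has
no directed cycle, then $M$ is a \emph{Morse matching}. Its unmatched faces are
\emph{critical}. We write $c_i = c_i(M)$ for the number of critical faces of
dimension~$i$, and $c(M)$ for their total number. The Euler
characteristic~$\chi(\Delta)$ is the number of faces of even dimension minus
the number of faces of odd dimension.

The next two lemmas go back to Forman~\cite{For98}.

\begin{lemma}\label{lem:count}
  Every Morse matching $M$ of a $2$-dimensional complex~$\Delta$ satisfies
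  \[
    c_0 \geq 1 \qquad\text{and}\qquad c(M) = 2\,(c_0 + c_2) - \chi(\Delta).
  \]
\end{lemma}

\begin{proof}
  Being acyclic, $H(M)$ has a sink. An edge or a triangle has at least two
  outgoing arcs in~$H$, and at most one of them is reversed. A matched vertex
  has an outgoing arc in~$H(M)$, too. So the sink is a critical vertex.
  Matched pairs cancel in the Euler characteristic, so
  $\chi(\Delta) = c_0 - c_1 + c_2$. This gives the equation.
\end{proof}

A \emph{deletion sequence} removes all faces of~$\Delta$ in steps. Each step
deletes either one maximal face of the current complex, or a pair
$F \subset F'$, where $F'$ is the only other face of the current complex
containing~$F$. In both cases the remaining faces form a complex.

\begin{lemma}\label{lem:deletion}
  The pairs of a deletion sequence form a Morse matching.
\end{lemma}

\begin{proof}
  The pairs form a matching~$M$ in~$H$. Label each face by the step in which it
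  is deleted. The label is constant along the reversed arcs and strictly
  increases along all other arcs of~$H(M)$. Hence a directed cycle would
  consist of reversed arcs only. But these are pairwise disjoint.
\end{proof}

\section{From Graphs to Complexes}
\label{sec:Complex}

\subsection{The Gadget}

Let $P$ be a path with at least two edges and with endpoints $p$ and~$q$. Take
four new vertices $a$, $b$, $x$, $y$. The \emph{gadget}~$K$ on~$P$ is the union
of the triangle $t = pqx$, with its faces, and the three cones
\[
  A = a * \bigl(P \cup (p,x,y,q)\bigr), \qquad
  B = b * \bigl(P \cup (p,y,x,q)\bigr), \qquad
  Y = y * P.
\]
Here $(p,x,y,q)$ and $(p,y,x,q)$ are paths, so the bases of $A$ and~$B$ are
cycles; see Figure~\ref{fig:gadget}. If $P$ has two edges, then $K$ is
Hachimori's complex with $13$ triangles, as drawn in~\cite[Figure~1]{BauR19}.

The edge $pq$ lies in only one triangle of~$K$, namely~$t$, and each edge of~$P$
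lies in three. All other edges of~$K$ are called \emph{inner}. Every inner edge
and every triangle contains one of the new vertices.

\begin{lemma}\label{lem:gadget}
  Each inner edge lies in exactly two triangles of~$K$. Any two triangles of~$K$
  are joined by a sequence of triangles in which consecutive ones share an inner
  edge.
\end{lemma}

\begin{proof}
  An edge containing $a$ lies in two triangles of~$A$ and in no others. The same
  holds for $b$ and~$B$, and for the edges from~$y$ to the interior vertices
  of~$P$ and the cone~$Y$. These edges connect the triangles within each cone.
  Five inner edges remain. Each of them lies in exactly one triangle of each of
  two pieces:
  \[
    \begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
      \toprule
      \text{edge}   & px   & qx   & xy   & py   & qy   \\
      \text{pieces} & t, A & t, B & A, B & B, Y & A, Y \\
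      \bottomrule
    \end{array}
  \]
  They connect the four pieces with each other.
\end{proof}

\begin{figure}
  \centering
  \newcommand{\tent}{%
    \coordinate (p) at (-1.5,-1.5); \coordinate (q) at (1.5,-1.5);
    \coordinate (r) at (1.5,1.5);   \coordinate (s) at (-1.5,1.5);
    \coordinate (y) at (0,0); \coordinate (x) at (0,-0.9);
    \coordinate (z) at (0,0.9);
    \fill[black!12] (p)--(q)--(x)--cycle;
    \fill[black!12] (y)--(q)--(r)--(z)--(s)--(p)--cycle;
    \draw (p)--(q)--(r)--(z)--(s)--cycle;
    \draw (p)--(x)--(q) (x)--(z) (p)--(r) (q)--(s);
    \draw[dotted] (r)--(s);
    \foreach \w in {p,q,r,s,x,y,z} \fill (\w) circle (1.8pt);
    \node[below left] at (p) {$p$};
    \node[below right] at (q) {$q$};
    \node[below] at (x) {$x$};
    \node[right=3pt] at (y) {$y$};
    \node[above] at (z) {$x_{vu}$};
    \node[below] at (0,-1.5) {$e_v$};
    \node[above] at (0,1.5) {$e_u$};}
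  \begin{tikzpicture}[scale=1.1,line join=round]
    \begin{scope}
      \tent
      \draw[line width=1.8pt] (q)--(r)--(z)--(s)--(p)--(x)--(y)--cycle;
    \end{scope}
    \begin{scope}[xshift=5cm]
      \tent
      \draw[line width=1.8pt] (q)--(r)--(z)--(s)--(p)--(y)--(x)--cycle;
    \end{scope}
  \end{tikzpicture}
  \caption{The gadget $K_v$ for $n = 4$, where $v$ is adjacent to all other
    nodes except~$u$. Both pictures show the disc~$D_v$ from the proof of
    Lemma~\ref{lem:embedding}, with $t$ and $Y$ shaded. The bold cycles are the
    bases of~$A$ (left) and~$B$ (right). The apex~$a$ lies below the disc, and
    $b$ lies above it.}
  \label{fig:gadget}
\end{figure}

\subsection{Stacking the Gadgets}

Let $G$ be a simple graph with nodes $1, \dots, n$, where $n \geq 3$. Take a
cycle~$C$ with $n$ edges $e_1, \dots, e_n$. For each node~$v$ we form a
path~$P_v$ from a copy of~$C$, keeping the vertices of~$C$: delete the
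edge~$e_v$, and for each node $u \neq v$ not adjacent to~$v$, subdivide~$e_u$
by a new vertex~$x_{vu}$. Thus
\begin{equation}\label{eq:adjacent}
  e_u \text{ is an edge of } P_v
  \qquad\Longleftrightarrow\qquad
  u \text{ and } v \text{ are adjacent in } G.
\end{equation}
Let $K_v$ be the gadget on~$P_v$, with new vertices $a_v$, $b_v$, $x_{vv}$,
$y_v$ in the roles of $a$, $b$, $x$, $y$. Its edge $pq$ is~$e_v$, and we call its
triangle~$t_v$. Define
\[
  \Delta_G := K_1 \cup \dots \cup K_n .
\]
Each triangle and each inner edge belongs to only one gadget. A gadget has at
most $6n+1$ triangles, so $\Delta_G$ can be written down in polynomial time.

\begin{lemma}\label{lem:embedding}
  The complex $\Delta_G$ is connected, pure, and $2$-dimensional, and it embeds
  linearly in~$\R^3$.
\end{lemma}

\begin{proof}
  Each gadget is a connected union of triangles and contains all vertices
  of~$C$. So only the embedding needs an argument.

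  Draw $C$ as a convex polygon in a horizontal plane, with a point~$o$ in its
  interior. On the vertical ray above~$o$ place the points
  \[
    a_1,\ y_1,\ b_1,\ a_2,\ y_2,\ b_2,\ \dots,\ a_n,\ y_n,\ b_n
  \]
  in this order. The pyramid over the polygon with apex~$b_n$ is triangulated by
  $n$ tetrahedra around the edge~$o\,b_n$. Subdivide this edge at the points just
  placed. In the resulting triangulation, each tetrahedron is spanned by an edge
  of~$C$ and two consecutive points on the ray. In particular, each triangle
  $y_v * e_u$ lies in exactly two tetrahedra, whose fourth vertices are $a_v$
  and~$b_v$.

  Whenever $x_{vu}$ is defined, including the case $u = v$, put it at the
  barycenter of $y_v * e_u$. Split this triangle into three at~$x_{vu}$, and
  split its two tetrahedra accordingly. No tetrahedron is affected twice, since
  each contains one edge of~$C$ and at most one of the points~$y_v$. So we
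  obtain a triangulation~$T$ of the pyramid.

  Let $D_v$ be the disc $y_v * C$ after these subdivisions. Then $T$
  contains~$D_v$ and the cones $a_v * D_v$ and $b_v * D_v$. The disc~$D_v$
  contains the triangle~$t_v$, the cone $y_v * P_v$, and the base cycles of the
  other two cones of~$K_v$; see Figure~\ref{fig:gadget}. Hence every~$K_v$, and
  therefore~$\Delta_G$, is a subcomplex of~$T$.
\end{proof}

\section{Hardness via Vertex Cover}
\label{sec:Hardness}

A \emph{vertex cover} of~$G$ is a set of nodes which meets every edge of~$G$.
Let $\tau(G)$ be the smallest size of a vertex cover.

\begin{proposition}\label{prop:optimum}
  The minimum of $c(M)$ over all Morse matchings~$M$ of~$\Delta_G$ is
  $2\,(1 + \tau(G)) - \chi(\Delta_G)$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:count} it suffices to show that $c_2 \geq \tau(G)$ for every
  Morse matching, and that $c_0 = 1$ and $c_2 = \tau(G)$ for some Morse matching.

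  Let $M$ be a Morse matching. We claim that the nodes whose gadgets contain a
  critical triangle form a vertex cover, so that $c_2 \geq \tau(G)$. Suppose
  that $u$ and~$v$ are adjacent and that $K_u \cup K_v$ has no critical triangle.
  Every edge of $K_u \cup K_v$ lies in at least two of its triangles. Indeed, by
  Lemma~\ref{lem:gadget} only $e_u$ and~$e_v$ are in question, and
  by~\eqref{eq:adjacent} they lie on $P_v$ and~$P_u$, respectively. Now restrict
  $H(M)$ to the edges and triangles of $K_u \cup K_v$. Each triangle has an
  incoming arc from the edge matched to it. Each edge has an incoming arc from a
  triangle not matched to it. Following arcs backwards, we find a directed
  cycle, a contradiction.

  For the second statement, let $S$ be a minimum vertex cover. We construct a
  deletion sequence which treats the gadgets one at a time, beginning with those
  of the nodes in~$S$. If $v \in S$, delete $t_v$ alone. If $v \notin S$, all
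  neighbors of~$v$ lie in~$S$, and the triangles of their gadgets are already
  gone. By~\eqref{eq:adjacent}, $t_v$ is then the only remaining triangle
  containing~$e_v$, and we delete the pair $e_v \subset t_v$. In either case, as
  long as $K_v$ has a triangle left, Lemma~\ref{lem:gadget} provides an inner
  edge shared by a deleted triangle and a remaining one. This edge lies in no
  further triangle of~$\Delta_G$, so we delete it together with the remaining one.

  When all triangles are gone, a graph is left. It is connected, since each
  deletion of an edge left the other two edges of a triangle in place. Choose a
  spanning tree and delete the edges outside it one by one. Then delete leaves
  together with their edges, and finally the last vertex. By
  Lemma~\ref{lem:deletion} we obtain a Morse matching. It has one critical vertex,
  and its critical triangles are the $t_v$ with $v \in S$.
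\end{proof}

The theorem of Joswig and Pfetsch follows.

\begin{theorem}\label{thm:main}
  The following problem is strongly \NP-complete: given a simplicial
  complex~$\Delta$ and an integer $c \geq 0$, does $\Delta$ have a Morse
  matching~$M$ with $c(M) \leq c$? This remains true for connected pure
  $2$-dimensional complexes which embed in~$\R^3$.
\end{theorem}

\begin{proof}
  The problem is in \NP, because a matching can be tested for acyclicity in
  polynomial time. By Karp~\cite{Kar72}, it is \NP-complete to decide whether
  $\tau(G) \leq k$, for a graph~$G$ with $n$ nodes and an integer
  $0 \leq k \leq n$. We may assume $n \geq 3$. Map $(G,k)$ to
  \[
    \Delta := \Delta_G, \qquad
    c := \max\bigl\{0,\ 2\,(1 + k) - \chi(\Delta_G)\bigr\}.
  \]
  This takes polynomial time, and $\Delta$ has the required properties by
  Lemma~\ref{lem:embedding}. Since $c(M) \geq 1$ always holds,
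  Proposition~\ref{prop:optimum} shows that a Morse matching with $c(M) \leq c$
  exists if and only if $\tau(G) \leq k$. Finally, $c = O(n^2)$, so the problem
  is \NP-complete in the strong sense.
\end{proof}

\begin{note}
  The proof of Proposition~\ref{prop:optimum} shows that the least number of
  critical triangles of~$\Delta_G$ is exactly~$\tau(G)$. So it also yields the
  theorem of E\u{g}ecio\u{g}lu and Gonzalez in the form used
  in~\cite[Theorem~4.1]{JosP06}: minimizing $c_2$ is \NP-hard on the same class
  of complexes.

  The spanning tree step also occurs in~\cite{JosP06}. There it is applied to an
  arbitrary Morse matching, which requires a separate connectivity
  lemma~\cite[Lemma~4.2]{JosP06}. Here it is applied only to a matching that we
  construct ourselves.
\end{note}

\begin{thebibliography}{99}

\bibitem{BauR19}
U.~Bauer and A.~Rathod, \emph{Hardness of approximation for Morse matching},
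in Proc. 30th ACM-SIAM Symposium on Discrete Algorithms, 2019;
arXiv:1801.08380.

\bibitem{BurLPS16}
B.~A. Burton, T.~Lewiner, J.~Paix\~ao, and J.~Spreer, \emph{Parameterized
complexity of discrete Morse theory}, ACM Trans. Math. Software, 42 (2016);
arXiv:1303.7037.

\bibitem{Cha00}
M.~K. Chari, \emph{On discrete Morse functions and combinatorial
decompositions}, Discrete Math., 217 (2000), pp.~101--113.

\bibitem{EgeG96}
\"O.~E\u{g}ecio\u{g}lu and T.~F. Gonzalez, \emph{A computationally intractable
problem on simplicial complexes}, Comput. Geom., 6 (1996), pp.~85--98.

\bibitem{For98}
R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math., 134 (1998),
pp.~90--145.

\bibitem{Hac00}
M.~Hachimori, \emph{Combinatorics of constructible complexes}, PhD thesis,
University of Tokyo, 2000.

\bibitem{JosP06}
M.~Joswig and M.~E. Pfetsch, \emph{Computing optimal Morse matchings}, SIAM J.
Discrete Math., 20 (2006), pp.~11--25. Statement numbers refer to
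arXiv:math/0408331.

\bibitem{Kar72}
R.~M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of
Computer Computations, Plenum Press, 1972, pp.~85--103.

\bibitem{LewLT03}
T.~Lewiner, H.~Lopes, and G.~Tavares, \emph{Toward optimality in discrete Morse
theory}, Experiment. Math., 12 (2003), pp.~271--285.

\bibitem{PatT22}
P.~Pat\'ak and M.~Tancer, \emph{Shellability is hard even for balls},
arXiv:2211.07978, 2022.

\bibitem{PhiV26}
G.~Philip and E.~R. V\aa gset, \emph{ETH-tight complexity of optimal Morse
matching on bounded-treewidth complexes}, arXiv:2603.05406, 2026.

\bibitem{SanW21}
A.~Santamar\'ia-Galvis and R.~Woodroofe, \emph{Shellings from relative
shellings, with an application to NP-completeness}, Discrete Comput. Geom., 66
(2021); arXiv:1906.01651.

\end{thebibliography}

\end{document}
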